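# Every A-hypergeometric system is a twisted Gauss–Manin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulze and Walther showed that the Euler–Koszul complex of a GKZ system is the Fourier transform of a twisted direct image from the torus exactly when the parameter is not strongly resonant. We show that, for every matrix and every parameter, it is up to shift the Fourier transform of the direct image of a rank one connection on a smooth affine variety. In particular, every homogeneous GKZ system with rational parameter comes from geometry. The proof rests on a closed formula for the Riemann–Hilbert image of the Fourier transformed complex. We also determine the composition factors of all GKZ systems and prove an asymptotically sharp bound for their rank.

## 1. Introduction

As in [SW], let $A$ be an integer $d\times n$ matrix with nonzero columns $a_j$, such that $\mathbb ZA=\mathbb Z^d$ and $Q=\mathbb NA$ has no nonzero units. Let $\beta\in\mathbb C^d$. We call $A$ *homogeneous* if some linear form equals $1$ on all columns.

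Let $D=\mathbb C\langle x,\partial\rangle$ be the Weyl algebra, let $S_A=\mathbb C[Q]=\mathbb C[\partial]/I_A$, and put $E_i=\sum_j a_{ij}x_j\partial_j$. The *Euler–Koszul complex* $K=K(S_A,\beta)$ is the Koszul complex of right multiplication by the $E_i-\beta_i$ on $D/DI_A$, placed in degrees $-d,\dots,0$. Put $H_i=H^{-i}(K)$, so that $H_0=M_A(\beta)$ is the GKZ system.

The substitution $y_j=\partial_j$, $\partial_{y_j}=-x_j$ turns $K$ into a complex $\widehat K$ on $V=\operatorname{Spec}\mathbb C[y]$. We write $K=\mathrm{FL}(\widehat K)$. Let $X=\operatorname{Spec}S_A\subset V$, and let $\phi:T\to V$ be the inclusion of its dense torus.

### 1.1. Previous results

Gelfand, Kapranov and Zelevinsky [GKZ] proved $M_A(\beta)\cong\mathrm{FL}\,\phi_+(\mathcal O_Tt^{-\beta})$ for homogeneous $A$ and nonresonant $\beta$. The main theorem of [SW] says that $\widehat K\cong\phi_+(\mathcal O_Tt^{-\beta})$ if and only if $\beta$ is not strongly resonant. Reichelt [R] reached further parameters with the exceptional direct image, and put mixed Hodge module structures on certain homogeneous systems.

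The strongest result I know is Steiner's [St]. He considers *mixed extensions* of $\mathcal O_Tt^{-\beta}$, obtained by applying one kind of direct image into an open subset of $V$ and then the other kind into $V$. He characterizes when $\widehat K$ has this form, and shows that it always does if $S_A$ is normal.

Adolphson and Sperber [AS] say that a $D$-module *comes from geometry* if it is an isotypic component $H^m_{dR}(Y/\mathbb C^n)^\chi$ for a smooth family $Y\to\mathbb C^n$ with a finite group action. They prove this for $M_A(\beta)$ when $A$ is homogeneous and $\beta$ is rational and nonresonant. Fu's recent work [Fu] treats all parameters, but replaces $M_A(\beta)$ by the direct image from the torus.

### 1.2. New results

Put $\Gamma=\mathbb Q+\sum_i\mathbb Q\beta_i$. A *Kummer system* on a variety is a rank one local system $L_0\otimes g_1^{c_1}\cdots g_r^{c_r}$, where $L_0$ has finite order, the $g_k$ are invertible regular functions, and $c_k\in\Gamma$. On a smooth variety, the corresponding regular connection is a *Kummer connection*.

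**Theorem A.** *For every $A$ and every $\beta$ there are a smooth connected affine variety $W$, a morphism $f:W\to V$, a Kummer connection $\mathcal L$ on $W$ and an integer $k$ such that*
$$K(S_A,\beta)[k]\cong \mathrm{FL}(f_+\mathcal L).$$
*If $A$ is homogeneous, then also*
$$K(S_A,\beta)[k]\cong q_+\big(\mathcal L\otimes(1-\langle x,f\rangle)^{1/2}\big),$$
*where $q:\{(x,w)\in\mathbb C^n\times W:\langle x,f(w)\rangle\ne1\}\to\mathbb C^n$ is the projection.*

There is no normality or Cohen–Macaulay hypothesis. Strongly resonant and rank-jumping parameters are included.

**Corollary B.** *If $\beta$ is real, all cohomology modules of $\widehat K$ underlie complex mixed Hodge modules, and so do all $H_i$ when $A$ is homogeneous. If $A$ is homogeneous and $\beta$ is rational, then $M_A(\beta)$ and all $H_i$ come from geometry.*

The variety $W$ is not canonical. The intrinsic statement behind Theorem A is the following.

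Write $\theta_\xi=\sum_j\xi(a_j)y_j\partial_{y_j}$ for a linear form $\xi$ on $\mathbb C^d$, and set
$$\mathcal F_\beta=\{u\in\mathcal O_X^{an}:\theta_\xi u=\xi(\beta)u\text{ for all }\xi\}.$$
Let $C=\mathbb R_{\ge0}A$ and $\bar j:T\to\bar X=\operatorname{Spec}\mathbb C[C\cap\mathbb Z^d]$. Choose $\ell\geq1$ with $\ell(C\cap\mathbb Z^d)\subset Q$. Then $t^m\mapsto t^{\ell m}$ defines a morphism $\mu:X\to\bar X$, in the direction opposite to the normalization. Put $\Lambda=\mu^{-1}R\bar j_*\mathbb C_T$.

**Theorem C.** *The complex $\widehat K$ is regular holonomic, and $\mathrm{DR}(\widehat K)\cong\mathcal F_\beta\otimes\Lambda[d]$.*

We also prove two results on the structure of GKZ systems.

* **Theorem D** (§4) gives the multiplicity of every simple module in every $H_i$, for all $A$ and $\beta$, as a Betti number of an explicit module. Composition factors were known under additional hypotheses [Fa, RW].
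* **Theorem E** (§5) bounds the rank of $M_A(\beta)$ linearly in the volume, with optimal slope $\binom{d-1}{\lfloor (d-1)/2\rfloor}$. The previous general bounds had slope $4^d$ or $4^{d+1}$.

### 1.3. Conventions and quoted facts

Varieties are reduced and quasi-projective, possibly reducible. Local systems and constructible sheaves live in the analytic topology. We use the Riemann–Hilbert correspondence, base change and the projection formula as in [HTT], with $\mathrm{DR}$ taking modules to perverse sheaves.

A *face* $F$ is the set of columns on a face of $C$. It has an orbit $O_F=\operatorname{Spec}\mathbb C[\mathbb ZF]$ and an open set
$$U_F=\operatorname{Spec}\mathbb C[Q+\mathbb ZF]=\bigsqcup_{G\supseteq F}O_G.$$

Let $N$ be a finitely generated graded $S_A$-module, where $\deg t^m=m$. Then $K(N,\beta)$ is the Koszul complex on $D\otimes_{\mathbb C[\partial]}N$ of the $D$-linear maps $1\otimes u\mapsto(E_i-\beta_i+\deg_iu)\otimes u$. We use two facts.

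**(F1)** [MMW] The functor $K(-,\beta)$ is exact. The complex $K(N,\beta)$ is acyclic if $\beta$ is not in the Zariski closure of the degrees of $N$. Every such $N$ has a finite filtration whose quotients are shifts of rings $S_F=\mathbb C[\mathbb NF]$.

**(F2)** [SW] With $\varepsilon=\sum_j a_j$, one has $\widehat K(t^{-k\varepsilon}S_A,\beta)\cong\phi_+(\mathcal O_Tt^{-\beta})$ for $k\gg0$.

## 2. Proof of Theorem C

**Lemma 2.1.** *The complex $\widehat K$ has regular holonomic cohomology.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. The module $t^{-k\varepsilon}S_A/S_A$ is supported off the torus. By (F1) and (F2), it therefore suffices to treat $\widehat K(S_F,\gamma)$ for proper faces $F$ and all $\gamma$.

The Euler operators of linear forms vanishing on $F$ act by zero on $D\otimes S_F$. So the complex is acyclic unless $\gamma\in\mathbb CF$. In that case it is a sum of shifts of the direct image, under $\mathbb C^F\hookrightarrow V$, of the corresponding complex for the matrix $F$. The induction hypothesis applies. ∎

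From now on $\mathcal O=\mathcal O_X^{an}$. Since $D$ and $\mathcal O_V^{an}$ are flat over $\mathbb C[y]$, we have $\omega_V^{an}\otimes^L_D(D\otimes S_A)=\mathcal O$. The transpose of $E_i=-\sum_j a_{ij}\partial_{y_j}y_j$ is $\theta_i=\sum_j a_{ij}y_j\partial_{y_j}$. Hence $\mathrm{DR}(\widehat K)=\mathcal C_\beta[d]$, where
$$\mathcal C_\beta=\mathcal O\otimes\textstyle\bigwedge^\bullet\mathbb C^d,\qquad u\otimes\omega\mapsto\sum_i(\theta_i-\beta_i)u\otimes e_i\wedge\omega .$$
Note that $\mathcal H^0(\mathcal C_\beta)=\mathcal F_\beta$. Contraction with $\xi$ is a null-homotopy for $\theta_\xi-\xi(\beta)$.

We use Mutsumi Saito's finite sets [Sa2]
$$E_F(\beta)=\{\lambda\in\mathbb CF/\mathbb ZF:\ \beta-\lambda\in Q+\mathbb ZF\}.$$
For $\lambda\in\mathbb CF$, the branches of $t^\lambda$ are invertible holomorphic germs on $U_F$. They span a rank one local system $L_\lambda$. Every rank one local system on $O_F$ is the restriction of $L_\lambda$ for a unique class $\lambda\in\mathbb CF/\mathbb ZF$.

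For $\lambda\in E_F(\beta)$, put $f_{F,\lambda}=t^\lambda\cdot t^{\beta-\lambda}$. The second factor is regular on $U_F$.

**Lemma 2.2.** *For $z\in O_F$, the cocycles $f_{F,\lambda}\otimes\omega$ induce an isomorphism*
$$\bigoplus_{\lambda\in E_F(\beta)}\mathbb Cf_{F,\lambda}\otimes\textstyle\bigwedge^q(\mathbb C^d/\mathbb CF)\ \cong\ \mathcal H^q(\mathcal C_\beta)_z .$$

*Proof.* Choose an integral form $\xi$ that vanishes on $F$ and is positive on the other columns. The monomials in the coordinates $y_j-y_j(z)$ are eigenvectors of $\theta_\xi$, with weights in $\mathbb N$. Let $J_w\subset\mathcal O_z$ be the ideal generated by those of weight at least $w$. Fix an integer $k>|\xi(\beta)|$.

The operator $\theta_\xi-\xi(\beta)$ is surjective on $J_k$, because dividing the Taylor coefficients of weight $w\geq k$ by $w-\xi(\beta)$ preserves convergence. It is injective on $J_k$, because it is a nonzero scalar on each $J_w/J_{w+1}$ with $w\ge k$, and $\bigcap_w J_w=0$. So the subcomplex with coefficients in $J_k$ is acyclic.

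The quotient of $\mathbb C[Q+\mathbb ZF]$ by the monomials of weight at least $k$ is finite and free over $\mathbb C[\mathbb ZF]$. Therefore
$$\mathcal O_z/J_k=\bigoplus_m\mathcal O^{an}_{O_F,z}\,t^m,$$
where $m$ runs over representatives of the classes in $(Q+\mathbb ZF)/\mathbb ZF$ with $\xi(m)<k$. The operators $\theta_i$ preserve each summand.

If $\beta-m\notin\mathbb CF$, then $\theta_\eta-\eta(\beta)$ is a nonzero scalar on the summand for some $\eta$ vanishing on $F$. That summand contributes no cohomology.

If $\lambda=\beta-m\in\mathbb CF$, division by $t^\lambda t^m$ identifies the summand's complex with $\Omega^{\bullet,an}_{O_F,z}\otimes\bigwedge^\bullet(\mathbb C^d/\mathbb CF)$. The Poincaré lemma finishes the proof. ∎

We have $E_F(0)=\{0\}$ for every $F$. By Lemma 2.2, multiplication
$$\mathcal F_\beta\otimes_{\mathbb C}\mathcal C_0\to\mathcal C_\beta$$
is therefore a quasi-isomorphism. It remains to identify $\mathcal C_0$ with $\Lambda$.

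Let $\bar{\mathcal C}_0$ be the analogous complex on $\bar X$. The map $\mu^{-1}\bar{\mathcal C}_0\to\mathcal C_0$ given by $u\otimes\omega\mapsto\ell^{\deg\omega}\mu^*u\otimes\omega$ is a chain map. It is a quasi-isomorphism by Lemma 2.2 for $X$ and for $\bar X$.

On $T$, the complex $\bar{\mathcal C}_0$ is the holomorphic de Rham complex, so adjunction gives a morphism $\bar{\mathcal C}_0\to R\bar j_*\mathbb C$. Near the orbit of $F$, the normal variety $\bar X$ is the product of that orbit and an affine toric variety with a fixed point. The torus of the second factor has character lattice $\mathbb Z^d/(\mathbb Z^d\cap\mathbb CF)$. So the stalk of $R^q\bar j_*\mathbb C$ is $\bigwedge^q(\mathbb C^d/\mathbb CF)$, represented by invariant forms. By Lemma 2.2 the morphism is a quasi-isomorphism. Thus $\mathcal C_0\cong\Lambda$, and Theorem C follows. ∎

**Example.** Let $A$ have columns $(3,0),(0,1),(1,1)$, let $\beta=0$, and let $F=\{(3,0)\}$. The stalks of $\mathrm{DR}(\widehat K)$ on $O_F$ have total dimension $2$. The surface $X$ has three branches along $O_F$, so a mixed extension has generic stalk of total dimension $0$ or $6$ there. Hence this system is not covered by the realizations in [SW], [R] or [St].

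## 3. Proof of Theorem A

For a variety $S$, let $\mathcal G(S)$ be the class of complexes isomorphic to some $Rf_!L[k]$, where $f:W\to S$ is a morphism of varieties and $L$ is a Kummer system on $W$. Here $W$ may be singular. By base change and the Künneth formula, these classes are stable under inverse images, direct images with proper support, and tensor products.

We repeatedly use the fact that a nontrivial rank one local system on a torus has no cohomology, with or without compact supports.

**Lemma 3.1.** *If $W$ is smooth, $L$ is a Kummer system on $W$, and $f:W\to S$ is a morphism, then $Rf_*L\in\mathcal G(S)$.*

*Proof.* First let $Z$ be a smooth divisor in a smooth variety $Y$, with complement $j:Y\setminus Z\to Y$. We show that $Rj_*\mathbb C\in\mathcal G(Y)$.

Let $s$ be the canonical section of $\mathcal O_Y(Z)$. Let $\pi:B\to Y$ be the subset $\{u\ne0,\ u\ne s\}$ of the total space of this line bundle, and put
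$$\mathcal K=R\pi_!(1-s/u)^{1/2}.$$
Off $Z$, the function $v=s/u$ trivializes this family. The compactly supported cohomology of $(1-v)^{1/2}$ on $\mathbb C\setminus\{0,1\}$ is one-dimensional and lies in degree $1$. So $j^{-1}\mathcal K\cong\mathbb C[-1]$.

We claim that $\mathcal K\to Rj_*j^{-1}\mathcal K$ is an isomorphism. This is local, so by smooth base change we may take $Y=\mathbb A^1$ with coordinate $s$. Then $\mathcal K$ is locally constant off $0$, and hence
$$R\Gamma_{\{0\}}(\mathcal K)=R\Gamma_c(\mathbb A^1,\mathcal K)=R\Gamma_c\big(B,((u-s)/u)^{1/2}\big).$$
This vanishes, since $B$ is a torus with coordinates $u$ and $u-s$. The claim follows, and $Rj_*\mathbb C\cong\mathcal K[1]$.

In general, factor $f=\bar f\circ j$, where $\bar f$ is proper and $j:W\to\bar W$ is the complement of a simple normal crossing divisor in a smooth variety. Absorbing rational powers into $L_0$, write $L=L_0\otimes\prod g_k^{c_k}$ with $1,c_1,\dots,c_r$ linearly independent over $\mathbb Q$. If $L$ has trivial monodromy around a boundary component, then every $g_k$ has order zero along it, and $L_0$ has trivial monodromy around it.

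Let $W'\subset\bar W$ be the complement of the components with nontrivial monodromy. By the last remark, $L$ extends to a Kummer system $L'$ on $W'$. The stalks of $Rj_*L$ vanish off $W'$. On $W'$ we have
$$Rj_*L=L'\otimes\bigotimes_i Rj_{i*}\mathbb C,$$
where the $j_i$ are the inclusions of the complements of the remaining components. Thus $Rj_*L\in\mathcal G(\bar W)$. Now apply $R\bar f_*=R\bar f_!$. ∎

**Lemma 3.2.** *Every object of $\mathcal G(V)$ has the form $Rf_!L[k]$ with $W$ smooth, connected and affine.*

*Proof.* Start with any presentation, where $L=L_0\otimes\prod_{k=1}^r g_k^{c_k}$. By Jouanolou's lemma [J], there is a bundle of affine spaces over $W$ with affine total space. Pulling back to it only shifts $Rf_!L$. So we may assume that $W$ is closed in some $\mathbb A^m$.

The system $L_0$ is associated with an algebraic torsor $\widetilde W\to W$ under the group $\boldsymbol\mu_e$ of $e$-th roots of unity. The functions of weights $1$ and $-1$ on $\widetilde W$ form mutually inverse invertible modules. So there are functions $v_i$ of weight $1$ and $v_i'$ of weight $-1$ with $\sum v_iv_i'=1$. Hence $L_0$ is pulled back from the smooth connected affine variety $B=\{\sum v_iv_i'=1\}/\boldsymbol\mu_e$.

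We obtain a closed embedding $W\to\Omega=\mathbb A^m\times B\times\mathbb G_m^r$ such that $f$ extends to $\Omega$ and $L$ extends to a Kummer system on $\Omega$.

The last step is a Kummer version of Dwork's trick. Let $h_1,\dots,h_l$ be equations for $W$ in $\Omega$, and put
$$W'=\{(z,u)\in\Omega\times\mathbb A^l:1+\textstyle\sum u_ih_i(z)\ne0\},\qquad L'=L\otimes(1+\sum u_ih_i)^{1/2}.$$
Let $\pi:W'\to\Omega$ be the projection. Over $z\notin W$ the fibre is $\mathbb G_m\times\mathbb A^{l-1}$, with nontrivial monodromy, so it has no cohomology. Over $W$ the family is $W\times\mathbb A^l$ and the new factor is trivial. So $R\pi_!L'=L|_W[-2l]$. The variety $W'$ is smooth, connected and affine. ∎

**Lemma 3.3.** *The sheaf $\mathcal F_\beta$ belongs to $\mathcal G(X)$.*

*Proof.* Let $P=\{(F,\lambda):\lambda\in E_F(\beta)\}$. Order this finite set by $(F,\lambda)\le(G,\lambda')$ if $F\subseteq G$ and $\lambda\equiv\lambda'$ modulo $\mathbb ZG$.

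For $p=(F,\lambda)$, put $U_p=U_F$, and let $L_p\subset\mathcal F_\beta|_{U_p}$ be the rank one local system spanned by $f_p$. If $p\le q$, then $U_q\subset U_p$ and $L_p|_{U_q}=L_q$.

*The variety.* For $s\in\mathbb A^P$, let $Z(s)=\{p:s_p=0\}$. Define
$$W=\Big\{(z,s)\in X\times\mathbb A^P:\ \sum s_p\ne1,\ \ Z(s)\text{ is a nonempty chain},\ \ z\in\bigcap_{p\in Z(s)}U_p\Big\}.$$
Nonemptiness of $Z(s)$ is a closed condition and the other conditions are open, so $W$ is a variety. Let $\pi:W\to X$ be the projection.

The lines $(L_{\max Z(s)})_z$ form a rank one local system $L_W\subset\pi^{-1}\mathcal F_\beta$. Indeed, near $(z,s)$ they agree with $\pi^{-1}L_{\max Z(s)}$.

*The system $L_W$ is Kummer.* Choose a $\mathbb Q$-basis $1,\gamma_1,\dots,\gamma_r$ of $\Gamma$, and write $\beta=b_0+\sum_{k\ge1}\gamma_kb_k$ with all $b_k\in\mathbb Q^d$.

If $(F,\lambda)\in P$, every rational form vanishing on $F$ is rational on $\beta$. So $b_k\in\mathbb QF$ for $k\ge1$. After rescaling the $\gamma_k$, we have $b_k\in\mathbb ZF$ for all such $F$ and all $k\geq1$. Then $g_k=t^{b_k}$ is a unit on $W$.

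Moreover, $\lambda-\sum\gamma_kb_k=b_0-(\beta-\lambda)$ lies in $\mathbb QF$. So for sufficiently divisible $e$, every germ $(f_p\prod g_k^{-\gamma_k})^e$ is a nonzero constant multiple of the single function $t^{eb_0}$. This function trivializes the $e$-th power of $L_W\otimes\prod g_k^{-\gamma_k}$.

*The fibres.* Put $\kappa=(1-\sum s_p)^{1/2}$. For $\sigma\subseteq P$, let $S_\sigma=\{s:Z(s)=\sigma,\ \sum s_p\ne1\}$.

For $p\notin\sigma$, the union $S_\sigma\cup S_{\sigma\cup\{p\}}$ is a torus, with coordinates $1-\sum s_q$ and the $s_q$ for $q\notin\sigma\cup\{p\}$. On it $\kappa$ has no cohomology. So the connecting map
$$H_c^i(S_{\sigma\cup\{p\}},\kappa)\to H_c^{i+1}(S_\sigma,\kappa)$$
is bijective. Since $S_P$ is a point, $H_c^*(S_\sigma,\kappa)$ is one-dimensional and lies in degree $|P|-|\sigma|$.

These connecting maps anticommute, since they are the components of the first differential in the spectral sequence of the stratification by the $S_\sigma$. We can therefore choose bases in which they are the signs of the simplicial boundary.

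*The direct image.* Filter $W$ by $|Z(s)|$. The strata are $U_{\max\sigma}\times S_\sigma$, for nonempty chains $\sigma$. The first page of the spectral sequence for $R\pi_!(L_W\otimes\kappa)$ is thus the single row
$$\cdots\to\bigoplus_{p<q<r}L_r\to\bigoplus_{p<q}L_q\to\bigoplus_pL_p .$$
The terms are extended by zero, and the differentials are signed inclusions.

At $z\in O_F$, this row is the direct sum, over $\lambda\in E_F(\beta)$, of the simplicial chain complexes of the posets $P_{\le(F,\lambda)}$ with coefficients in $\mathbb Cf_{F,\lambda}$. Each of these posets has a greatest element and so is contractible. By Lemma 2.2, the row is a resolution of $\mathcal F_\beta$. Hence
$$R\pi_!(L_W\otimes\kappa)\cong\mathcal F_\beta[1-|P|].\qquad∎$$

**Proof of Theorem A.** Lemma 3.1 gives $\Lambda\in\mathcal G(X)$. Theorem C and Lemma 3.3 then give $\mathrm{DR}(\widehat K)\in\mathcal G(V)$.

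By Lemma 3.2, the Verdier dual of $\mathrm{DR}(\widehat K)$ is a shifted ordinary direct image of a Kummer system on a smooth variety. By Lemma 3.1 this dual lies in $\mathcal G(V)$. Apply Lemma 3.2 to it and dualize again. This shows that $\mathrm{DR}(\widehat K)$ is a shift of some $Rf_*L$, with $W$ smooth, connected and affine. The Riemann–Hilbert correspondence gives $\widehat K[k]\cong f_+\mathcal L$.

Now suppose that $\xi(a_j)=1$ for all $j$. We use a variant of the comparison of Fourier and Radon transforms employed in [R].

For $\tau\in\mathbb G_m$ we have $f_p(\tau y)=\tau^{\xi(\beta)}f_p(y)$ for suitable branches, and $\Lambda$ is equivariant under scaling. By Theorem C, the pullback of $\widehat K$ under $(y,\tau)\mapsto\tau^{-1}y$ is $\widehat K\boxtimes\mathcal O_{\mathbb G_m}\tau^c$ for some $c\in\mathbb C$.

On $\mathbb C^n\times V\times\mathbb G_m$, consider
$$\big(\mathcal O_{\mathbb C^n}\boxtimes\widehat K\boxtimes\mathcal O_{\mathbb G_m}\tau^{1/2}\big)\otimes e^{\tau(\langle x,y\rangle-1)}.$$
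We compute its direct image to $\mathbb C^n$ in two ways.

The substitution $y'=\tau y$ turns it into the exterior product of $(\mathcal O_{\mathbb C^n}\boxtimes\widehat K)\otimes e^{\langle x,y'\rangle}$ and $\tau^{c+1/2}e^{-\tau}$. The operator $\tau\partial_\tau+c+\frac12-\tau$ on $\mathbb C[\tau^{\pm1}]$ is injective with one-dimensional cokernel. So the direct image is $\mathrm{FL}(\widehat K)=K$.

Alternatively, integrate over $\tau$ first. The Fourier transform of $\mathbb C[\tau^{\pm1}]\tau^{1/2}$ is $\mathbb C[u^{\pm1}]u^{1/2}$. By base change, we obtain $\mathcal O_{\mathbb C^n}\boxtimes\widehat K$ localized at $u=1-\langle x,y\rangle$ and twisted by $u^{1/2}$. Substituting $\widehat K[k]=f_+\mathcal L$ and using the projection formula gives the second isomorphism of the theorem. ∎

**Proof of Corollary B.** For real $\beta$, Kummer systems are unitary and so are polarizable complex variations of Hodge structure. Complex mixed Hodge modules are stable under cohomological direct images [Sa1, Mo]. This gives the first statement.

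For rational $\beta$, the connection $\mathcal L\otimes(1-\langle x,f\rangle)^{1/2}$ has finite order. Let $Y$ be the associated cyclic étale cover, which is smooth and affine over $\mathbb C^n$. By Theorem A, each $H_i$ is an isotypic component of some $H^m_{dR}(Y/\mathbb C^n)$. ∎

## 4. Composition factors

Fix a face $F$ and $\lambda\in\mathbb CF$. Let $\mathsf S(F,\lambda)$ be the Fourier transform of the simple regular holonomic module with de Rham complex $IC(\overline{O_F},L_\lambda)$. It depends only on $\lambda$ modulo $\mathbb ZF$. By Theorem C and Lemma 2.2, every composition factor of every $H_i$ has this form.

Let $R_G$ be the ring of polynomial functions on $\mathbb CG$. Put $R=R_A$, with homogeneous maximal ideal $\mathfrak m$. We use the minimal extension sheaf of [BBFK, BL] on the interval of faces $[F,A]$. It consists of graded free $R_G$-modules $\mathcal M_G$, defined recursively. One sets $\mathcal M_F=R_F$, and for $G\ne F$ one takes a minimal free cover
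$$\mathcal M_G\twoheadrightarrow\mathcal M_{\partial G}:=\varprojlim_{F\subseteq H\subsetneq G}\mathcal M_H .$$
Put
$$\Sigma=\{G\supseteq F:\beta-\lambda\in Q+\mathbb ZG\},\qquad I_\Sigma=\{u\in\mathcal M_A:u|_G=0\text{ for all }G\in[F,A]\setminus\Sigma\}.$$

**Theorem D.** *For all $A$, $\beta$ and $i$,*
$$[H_i:\mathsf S(F,\lambda)]=\dim\operatorname{Tor}_i^R(I_\Sigma,\mathbb C).$$
*If the cone $C/F$ is simplicial, the multiplicity of $\mathsf S(F,\lambda)$ in $M_A(\beta)$ is the number of minimal elements of $\Sigma$.*

The use of $\mathcal M$ is suggested by the Koszul duality of Braden and Lunts [BrL], although the proof does not rely on it.

Let $g[H,G]$ and $g^*[H,G]$ be the values at $1$ of the toric $g$-polynomials of an interval of faces and of its opposite. We quote three facts.

1. The module $B_G=\ker(\mathcal M_G\to\mathcal M_{\partial G})$ is free over $R_G$, and both $B_G$ and $\mathcal M_G$ have rank $g[F,G]$ [BBFK, BL]. Here $B_F=\mathcal M_F$.
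2. On the normalization of $\overline{O_G}$, the cohomology sheaves of the intersection complex are constant along the orbit of $H$. They lie in degrees congruent to $\dim G$ modulo $2$ and have total rank $g^*[H,G]$ [Fi, BBFK].
3. One has $\sum_{F\subseteq H\subseteq G}(-1)^{\dim G-\dim H}g[F,H]\,g^*[H,G]=\delta_{F,G}$ [Sta, §8].

*Proof of Theorem D.* We construct an exact functor that counts the factor $\mathsf S(F,\lambda)$.

**Step 1: a complex of local cohomology modules.** Let $\Theta$ be an upper subset of $[F,G]$. Let $I_{G,\Theta}\subset\mathcal M_G$ consist of the sections that vanish on all faces outside $\Theta$. Filter it by requiring vanishing on all faces of dimension less than $k$. Since every map $\mathcal M_H\to\mathcal M_{\partial H}$ is onto, the $k$-th graded piece is $\bigoplus B_H$, summed over $H\in\Theta$ of dimension $k$.

By fact 1, this piece has local cohomology only in degree $k$. Put $N_H=H_{\mathfrak m}^{\dim H}(B_H)$. Then $R\Gamma_{\mathfrak m}(I_{G,\Theta})$ is represented, over $R_G$, by the complex
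$$N_\Theta^k=\bigoplus_{H\in\Theta,\ \dim H=k}N_H,$$
whose differentials are the connecting maps.

By naturality, all these complexes are subquotients of $N^\bullet_{[F,A]}$. Upper sets give subcomplexes, so a component $N_H\to N_{H'}$ vanishes unless $H\subset H'$. Write this component as the incidence sign of the two faces times a map $r_{HH'}$.

Since the differential squares to zero, the maps $r$ commute on intervals of length two. Any two maximal chains in an interval of faces are connected by changing one face at a time. So the maps $r$ define a functor on $[F,A]$. Let $\mathcal N$ be the resulting sheaf of $R$-modules on $U_F$, which is constant with value $N_H$ on $O_H$.

**Step 2: the functor.** Put
$$\mathcal J=\{u\in\mathcal O\otimes_{\mathbb C}\mathcal N:\theta_\xi u=\xi\cdot u\text{ for all linear forms }\xi\in R\}.$$
Let $(b_k)$ be a basis of $\mathbb ZH$, with dual basis $(b_k^*)$ in $R_H$. The $b_k^*$ act locally nilpotently on $N_H$, and $\mathcal F_0=\mathbb C$ by Lemma 2.2. So the stalk of $\mathcal J$ at a point of $O_H$ is
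$$\exp\Big(\sum_k\log(t^{b_k})\,b_k^*\Big)N_H. \tag{1}$$
For a complex $\mathcal K$ that is constructible with respect to the orbits, define
$$\Psi(\mathcal K)=R\Gamma_c(U_F,\ \mathcal K\otimes L_\lambda^{-1}\otimes\mathcal J).$$

Let $i_G:O_G\to U_F$ be the inclusion and let $L$ be a rank one local system on $O_G$. Let $\mathcal K(G,\Theta,L)$ be $Ri_{G*}L[\dim G]$, restricted to $\bigcup_{H\in\Theta}O_H$ and extended by zero. We claim that
$$H^{-i}\Psi(\mathcal K(G,\Theta,L))\cong
\begin{cases}\operatorname{Tor}_i^{R_G}(I_{G,\Theta},\mathbb C)&\text{if }L\cong L_\lambda|_{O_G},\\0&\text{otherwise.}\end{cases}\tag{2}$$

Let $Y=\overline{O_G}\cap U_F$, and let $T_c$ be the compact torus of $O_G$. Polar coordinates give a proper map $\rho:Y_{\ge0}\times T_c\to Y$, which is a homeomorphism over $O_G$. The moment map identifies $Y_{\ge0}$ with the union of the open faces $H\in[F,G]$ of the cone. This is a manifold with boundary, whose interior is the open face $G$.

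Hence $Ri_{G*}(L\otimes L_\lambda^{-1})=R\rho_*\chi$, where $\chi$ is the local system $L\otimes L_\lambda^{-1}$ pulled back from $T_c$. By the projection formula, $\Psi$ is computed on $Y_{\geq0}\times T_c$.

Decompose $T_c$ into cells as a product of circles, using a basis $(b_k)$ of $\mathbb ZG$. Decompose $Y_{\ge0}$ into open faces. By (1), the resulting compactly supported cochain complex is the Koszul complex on $N_\Theta^\bullet$ of the operators
$$\chi_k\,e^{2\pi\sqrt{-1}\,b_k^*}-1,$$
where the $\chi_k$ are the monodromies of $\chi$.

If some $\chi_k\ne1$, that operator is invertible and the complex is acyclic. Otherwise each operator is $b_k^*$ times an invertible power series in $b_k^*$. After the shift by $\dim G$, the complex is then
$$R\Gamma_{\mathfrak m}(I_{G,\Theta})\otimes^L_{R_G}\mathbb C=I_{G,\Theta}\otimes^L_{R_G}\mathbb C.$$
This proves (2).

**Step 3: $\Psi$ counts multiplicities.** For $\Theta=\{G\}$ and $\Theta=[F,G]$, the module $I_{G,\Theta}$ is $B_G$ and $\mathcal M_G$ respectively. Both are free. So $\Psi$ sends $i_{G!}L[\dim G]$ and $Ri_{G*}L[\dim G]$ to complexes concentrated in degree $0$.

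Nonnegative shifts of the former generate ${}^pD^{\le0}$ under extensions, and nonpositive shifts of the latter generate ${}^pD^{\ge0}$. Hence $\Psi$ is exact for the perverse t-structure.

The functor $\Psi$ kills $IC(\overline{O_G},L)$ if $G\not\supseteq F$. It also kills it if $L\not\cong L_\lambda|_{O_G}$, since it is then a quotient of a perverse sheaf $i_{G!}L[\dim G]$ killed by (2).

In the remaining case, the intersection complex on $U_F$ is $L_\lambda$ tensored with the direct image of the intersection complex of the normalization. Over each orbit the normalization is an isogeny of tori. The direct image of $\mathbb C$ under an isogeny contains the trivial system exactly once. Taking Euler characteristics orbit by orbit, facts 1–3 and (2) give
$$\dim\Psi\big(IC(\overline{O_G},L_\lambda)\big)=\sum_{F\subseteq H\subseteq G}(-1)^{\dim G-\dim H}g^*[H,G]\,g[F,H]=\delta_{F,G}.$$
Therefore $[H_i:\mathsf S(F,\lambda)]=\dim H^{-i}\Psi(\mathcal F_\beta\otimes\Lambda[d])$.

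**Step 4: evaluation.** Let $L_\Sigma$ be $L_\lambda$ on the open set $\bigcup_{G\in\Sigma}O_G$, extended by zero. Multiplication by $t^{\beta-\lambda}$ and adjunction give morphisms on $U_F$:
$$\mathcal F_\beta\otimes\Lambda\ \longleftarrow\ L_\Sigma\otimes\Lambda\ \longrightarrow\ L_\Sigma\otimes Ri_{A*}\mathbb C .$$

The cohomology sheaves of both cones have no constituent $L_\lambda$ on any orbit. For the left morphism, this is Lemma 2.2. For the right morphism, the restriction of $R^qi_{A*}\mathbb C$ to $O_G$ is $\nu_*\mathbb C\otimes\bigwedge^q(\mathbb C^d/\mathbb CG)$, where $\nu$ is the isogeny induced by normalization. By Lemma 2.2, $\mathcal H^q(\Lambda)$ maps isomorphically onto its constant summand.

By (2), $\Psi$ kills both cones. The multiplicity formula now follows from (2) with $G=A$ and $\Theta=\Sigma$.

If $C/F$ is simplicial, then $\mathcal M_G=R_G$ for all $G$. In coordinates dual to the rays of $C/F$, the module $I_\Sigma$ is the squarefree monomial ideal generated by the monomials with support in $\Sigma$. Its minimal generators correspond to the minimal elements of $\Sigma$. ∎

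## 5. The rank

Let $\operatorname{vol}(A)=d!\operatorname{Vol}(\operatorname{conv}(0,A))$. The known general bounds for the rank of $M_A(\beta)$ are $4^d\operatorname{vol}(A)$ for homogeneous $A$ [SST] and $4^{d+1}\operatorname{vol}(A)$ otherwise; see [BF2]. The ratio of rank to volume can grow exponentially in $d$ [FF]. Sharp bounds were known for "simple" parameters [BF1] and in low dimension, notably $2\operatorname{vol}(A)$ for $d=3$ [BF2].

**Theorem E.** *Put $w_d=\binom d{\lfloor d/2\rfloor}$. For all $A$ and $\beta$,*
$$\operatorname{rank}M_A(\beta)\le w_{d-1}(\operatorname{vol}(A)-1)+w_d .$$
*For every $d\ge3$ there are matrices with $\operatorname{vol}(A)\to\infty$ and $\operatorname{rank}M_A(0)/\operatorname{vol}(A)\to w_{d-1}$.*

In particular, the supremum of the ratio of rank to volume has order $2^d/\sqrt d$.

*Proof.* **Step 1: replacing $Q$.** Theorem C suggests replacing $Q$ by a simpler set with the same sets $E_F(\beta)$.

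Let $b=\operatorname{Re}\beta$. For $m\in b+C$, let $G(m)$ be the smallest face whose cone contains $m-b$. Put
$$Q'=\{m\in\mathbb Z^d\cap(b+C):m\in Q+\mathbb ZG(m)\},\qquad Q''=Q\cap(b+C)\subset Q'.$$
Both sets span finitely generated graded $S_A$-modules.

Suppose that $\beta$ lies in the Zariski closure of $Q\setminus Q''$ or of $Q'\setminus Q''$. By (F1), that difference contains a set $m+\mathbb NG$ with $\beta\in m+\mathbb CG$. Translating $m$ by $\mathbb NG$, we may assume that $m-b$ lies in the relative interior of the cone of $G$.

In the first case this gives $m\in Q''$, a contradiction. In the second case $m\in Q+\mathbb ZG$, so a further translate lies in $Q''$, again a contradiction. By (F1), $M_A(\beta)\cong H^0K(\mathbb C\{Q'\},\beta)$.

Its rank is therefore the dimension of the $\mathbb C(x)$-space with basis $t^m$, $m\in Q'$, modulo the relations
$$(m_i-\beta_i)t^m+\sum_ja_{ij}x_jt^{m+a_j}\qquad(m\in Q',\ 1\le i\le d).$$

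**Step 2: degeneration.** As in [SST], we degenerate to a triangulation. For $\omega\in\mathbb R_{>0}^n$ and $v\in C$, put $\psi_\omega(v)=\min\{\omega\cdot u:u\ge0,\ Au=v\}$. Then
$$\psi_\omega(v+a_j)\le\psi_\omega(v)+\omega_j. \tag{3}$$
Equality holds exactly when some cell of the regular subdivision defined by $\omega$ contains $j$ and has $v$ in its cone.

Filter by $\psi_{\mathbf 1}(m-b)$. In each relation keep only the terms $t^{m+a_j}$ for which (3) is an equality, with $\omega=\mathbf 1$ and $v=m-b$. This does not decrease the dimension of the quotient. In each degree the new relations form a finite matrix.

Next choose a generic $\omega$ near $\mathbf 1$, giving a triangulation that refines the first subdivision. Set $x_j=\epsilon^{\omega_j}$. Rescale both $t^m$ and the relations indexed by $m$ by $\epsilon^{\psi_\omega(m-b)}$, and let $\epsilon\to0^+$. The matrices converge by (3), and their ranks do not increase. Hence
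$$\operatorname{rank}M_A(\beta)\le\dim N\Big/\sum_i\Big(\sum_ja_{ij}y_j\Big)N .$$
Here $N$ has basis $t^m$, $m\in Q'$. We set $y_jt^m=t^{m+a_j}$ if some simplex contains $j$ and has $m-b$ in its cone, and $y_jt^m=0$ otherwise.

**Step 3: counting.** Order the maximal simplices $\sigma_1,\dots,\sigma_s$ so that each one after the first shares a facet with an earlier one. We have $\sum_k[\mathbb Z^d:\mathbb Z\sigma_k]=\operatorname{vol}(A)$.

Let $N_k\subset N$ be spanned by the $t^m$ with $m-b$ outside the cones of $\sigma_1,\dots,\sigma_k$. It is stable under all $y_j$. On $N_{k-1}/N_k$, the $y_j$ with $j\notin\sigma_k$ act by zero. So this quotient contributes at most its number of minimal monomial generators over $\mathbb C[y_j:j\in\sigma_k]$.

Fix $k$ and a coset of $\mathbb Z\sigma_k$ in $\mathbb Z^d$, and write $m-b=\sum_{j\in\sigma_k}u_ja_j$ with $u\ge0$. The fractional parts of the $u_j$ are fixed. Two such $m$ with the same support of $u$ have the same face $G(m)$ and differ by an element of $\mathbb ZG(m)$. So whether $t^m$ occurs in $N_{k-1}/N_k$ depends only on this support.

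It follows that minimal generators have all $u_j\le1$, are determined by their supports, and have pairwise incomparable supports.

If some fractional part is nonzero, all these supports share that index. If $k>1$, they all contain the vertex opposite a facet shared with an earlier simplex. In both cases Sperner's theorem bounds their number by $w_{d-1}$. At most one pair of a simplex and a coset remains, and for it the bound is $w_d$. Summing proves the inequality.

**Step 4: sharpness.** We extend the examples of [BF1]. Put $c=d-1$ and $r=\lfloor c/2\rfloor$. Choose distinct primes $p_\tau$, indexed by the $(r-1)$-element subsets $\tau\subset\{1,\dots,c\}$, and set
$$h=\prod_\tau p_\tau,\qquad h_i=\prod_{\tau\ni i}p_\tau .$$
Let $A$ have the columns $he_d$, $e_i$ and $e_i+h_ie_d$, for $1\le i\le c$. Then $\mathbb ZA=\mathbb Z^d$, the cone $C$ is the positive orthant, and $\operatorname{vol}(A)=h+\sum_i h_i$.

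Take $\beta=0$, $F=\{he_d\}$ and $\lambda=ue_d$ with $u$ prime to $h$. The faces $G_J\supseteq F$ are indexed by the subsets $J\subset\{1,\dots,c\}$, and
$$G_J\in\Sigma\iff\lambda\in\mathbb ZG_J\iff\gcd(h,\ h_i:i\in J)=1\iff|J|\ge r .$$
By Theorem D, $\mathsf S(F,\lambda)$ occurs $\binom cr=w_{d-1}$ times in $M_A(0)$. It has rank one, being the Fourier transform of a nontrivial Kummer module on a coordinate axis.

Different classes of $u$ modulo $h$ give different factors. So the rank is at least $w_{d-1}\varphi(h)$, where $\varphi$ is Euler's function. As all the primes tend to infinity, $\varphi(h)/h\to1$ and $h_i/h\to0$. Together with the upper bound, this gives the stated limit. ∎

## References

* [AS] A. Adolphson, S. Sperber, *A-hypergeometric systems that come from geometry*, arXiv:1007.4030.
* [BBFK] G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup, *Combinatorial intersection cohomology for fans*, Tohoku Math. J. 54 (2002).
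* [BF1] C. Berkesch, M.-C. Fernández-Fernández, *On the rank of an A-hypergeometric D-module versus the normalized volume of A*, arXiv:1907.08669.
* [BF2] C. Berkesch, M.-C. Fernández-Fernández, *A sharp bound for hypergeometric rank in dimension three*, arXiv:2301.04569.
* [BrL] T. Braden, V. Lunts, *Equivariant-constructible Koszul duality for dual toric varieties*, Adv. Math. 201 (2006).
* [BL] P. Bressler, V. Lunts, *Intersection cohomology on nonrational polytopes*, Compositio Math. 135 (2003).
* [Fa] J. Fang, *Composition series for GKZ-systems*, Trans. Amer. Math. Soc. 373 (2020).
* [FF] M.-C. Fernández-Fernández, *Exponential growth of rank jumps for A-hypergeometric systems*, arXiv:1201.5090.
* [Fi] K.-H. Fieseler, *Rational intersection cohomology of projective toric varieties*, J. Reine Angew. Math. 413 (1991).
* [Fu] L. Fu, *The stable GKZ hypergeometric D-module*, arXiv:2602.16941.
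* [GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Generalized Euler integrals and A-hypergeometric functions*, Adv. Math. 84 (1990).
* [HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *D-modules, perverse sheaves, and representation theory*, Birkhäuser, 2008.
* [J] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, Lecture Notes in Math. 341 (1973).
* [MMW] L. Matusevich, E. Miller, U. Walther, *Homological methods for hypergeometric families*, J. Amer. Math. Soc. 18 (2005).
* [Mo] T. Mochizuki, *Mixed twistor D-modules*, Lecture Notes in Math. 2125 (2015).
* [R] T. Reichelt, *Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules*, arXiv:1209.3941.
* [RW] T. Reichelt, U. Walther, *Weight filtrations on GKZ-systems*, arXiv:1809.04247.
* [Sa1] Morihiko Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
* [Sa2] Mutsumi Saito, *Isomorphism classes of A-hypergeometric systems*, Compositio Math. 128 (2001).
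* [SST] M. Saito, B. Sturmfels, N. Takayama, *Gröbner deformations of hypergeometric differential equations*, Springer, 2000.
* [SW] M. Schulze, U. Walther, *Hypergeometric D-modules and twisted Gauß–Manin systems*, arXiv:0712.2021.
* [Sta] R. Stanley, *Subdivisions and local h-vectors*, J. Amer. Math. Soc. 5 (1992).
* [St] A. Steiner, *A-hypergeometric modules and Gauss–Manin systems*, arXiv:1712.00500.
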